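# Optimal local laws and outliers for truncated sample covariance matrices with arbitrary kernels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ghosh, Mukherjee and Talukdar found the limiting spectral distribution of the truncated sample covariance matrix for two classes of kernels, and asked for local laws. We prove a local law down to the optimal scale for every measurable kernel with values in $[0,1]$ and mean bounded below. In the bulk we obtain optimal averaged and anisotropic error bounds, and delocalization of eigenvectors. We also give a formula for the limit of the largest eigenvalue. It shows that the distance-truncated estimator can have an outlier even when all entries of the data are i.i.d.

## 1. Introduction

Let $\omega_1,\dots,\omega_n$ be i.i.d. samples from a probability space $(\Omega,P)$. Let $x:\Omega\to\mathbb R^p$ and a symmetric kernel $K:\Omega^2\to[0,1]$ be measurable. All of these may depend on $n$. Put $x_i=x(\omega_i)$, $K_{ij}=K(\omega_i,\omega_j)$, $c=p/n$, and

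$$M=\frac1{2n^2}\sum_{i,j}K_{ij}(x_i-x_j)(x_i-x_j)^T=\frac1{n^2}XLX^T .$$

Here $X=(x_1,\dots,x_n)$, and $L$ is the graph Laplacian with weights $K_{ij}$. The main case is $\omega_i=x_i$. The kernel $\mathbf 1\{\|x-y\|\le r\}$ gives the estimator of Ghosh and Rigollet [GR].

### Previous results

Ghosh, Mukherjee and Talukdar [GMT, Theorem 3.1] proved that the empirical spectral distribution $\mu_M$ converges to a generalized Marchenko–Pastur law. They assume i.i.d. entries with four moments and a kernel $\phi_p(\sum_a d(x_a,y_a))$, with $\phi_p$ monotone and convergent after rescaling. Their Theorem 3.2 treats certain Lipschitz kernels. They give no rate and leave local laws as an open problem. To my knowledge these are still the best results for $M$.

Much more is known for matrices with independent columns.

* Optimal local laws are proved in [PY, BEKYY, KY] for linear images of independent entries. Fan, Ma, Paquette and Wang [FMPW] and Ma and Misiakiewicz [MM] proved them assuming only concentration of quadratic forms. Chen and Lyu [CL] proved edge universality in that setting.
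* For weighted matrices $n^{-1}\sum_i f(x_i)x_ix_i^T$, Péché [P] proves the global law for sub-Gaussian entries and general weights bounded above and below. Outliers are studied in [LL, KMP, P], with weights depending on finitely many directions.

These results do not apply to $M$, since $L$ is not diagonal and depends on all the data. Even the weighted columns $\sqrt{f(x_i)}\,x_i$ generally violate concentration of quadratic forms, as noted in [P].

### Setting

Write $\langle f\rangle=\int f\,dP$. On $L^2(P)$ define

$$(\mathcal Kf)(\omega)=\langle K(\omega,\cdot)f\rangle,\qquad \xi=\mathcal K1,\qquad \mathcal L=\xi-\mathcal K .$$

Then $0\le\mathcal L\le\sup K$. Operators act coordinatewise on vector-valued functions. Put $\alpha=\langle\xi\rangle$ and $\xi_i=\xi(\omega_i)$.

For a law $\nu$ on $[0,1]$, let $\mu_{c,\nu}$ be the law whose Stieltjes transform $m:\mathbb C_+\to\mathbb C_+$ solves

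$$z=-\frac1m+\int\frac{t\,d\nu(t)}{1+ctm}.$$

It is supported in $[0,(1+\sqrt c)^2]$, depends continuously on $(c,\nu)$, and has a density on $(0,\infty)$ [SC, BS]. Let $\mu$ and $m$ correspond to the law of $\xi$. Set $\theta(z)=cm(z)$ and

$$A(\theta)=\big\langle x\,\big(\mathcal L(1+\theta\mathcal L)^{-1}x\big)^T\big\rangle,\qquad \Pi(z)=\big(A(\theta(z))-z\big)^{-1}.$$

**Assumption (A).** For a fixed small $\tau>0$ we have $\tau\le c\le1/\tau$ and $\alpha\ge\tau$. For every $q$ and every deterministic matrix $B$,

$$\|x^TBx-\operatorname{tr}B\|_{L^q}\le C_q\|B\|_F. \tag{Q}$$

Condition (Q) holds for independent standardized coordinates with bounded moments of all orders [BS, Lemma B.26]. It is preserved under $x\mapsto(I+B_0)x+h(\omega)$ if $\|B_0\|_F$ and $\sup\|h\|$ are bounded. So spiked models and mixtures with bounded means are included.

An event holds *with high probability* (w.h.p.) if its complement has probability $O(n^{-D})$ for every $D$. We write $Y\prec Z$, or $Y=O_\prec(Z)$, if $|Y|\le n^\varepsilon Z$ w.h.p. for every $\varepsilon>0$, uniformly in all parameters. With $z=E+i\eta$, let

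$$\mathbf D_\tau=\{|z|\ge\tau,\ |E|\le1/\tau,\ n^{-1+\tau}\le\eta\le1/\tau\},\qquad \mathbf B_\tau=\{z\in\mathbf D_\tau:\operatorname{Im}m(z)\ge\tau\}.$$

Finally, let $G=(M-z)^{-1}$ and $m_M=p^{-1}\operatorname{tr}G$.

### New results

**Theorem 1 (local laws).** Assume (A).

(a) For every $\delta>0$, w.h.p. $|\operatorname{Im}m_M-\operatorname{Im}m|\le\delta$ on all of $\mathbf D_\tau$.

(b) For $z\in\mathbf B_\tau$,
$$|m_M(z)-m(z)|\prec\frac1{n\eta}+\frac1{\sqrt n}.$$

(c) For $z\in\mathbf B_\tau$ we have $\|\Pi(z)\|\le C$. For deterministic unit vectors $v,v'\in\mathbb C^p$,
$$|v^T(G(z)-\Pi(z))v'|\prec\frac1{\sqrt{n\eta}}.$$

No regularity of $K$ is assumed, and (a) includes the edges and cusps of $\mu$ away from $0$. The terms $(n\eta)^{-1}$ and $(n\eta)^{-1/2}$ are the optimal ones for ordinary sample covariance matrices. Section 7 shows that the term $n^{-1/2}$ is also necessary.

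Call $E\in[\tau,1/\tau]$ a *bulk point* if the density of $\mu$ at $E$ is at least $\tau$.

**Corollary 2.** Assume (A).

(a) For every $\delta>0$, w.h.p. $|\mu_M(I)-\mu(I)|\le\delta|I|$ for all intervals $I\subset[\tau,1/\tau]$ with $|I|\ge n^{-1+\tau}$.

(b) If both endpoints of $I$ are bulk points, then $|\mu_M(I)-\mu(I)|\prec n^{-1}+n^{-1/2}|I|$.

(c) For a deterministic unit vector $v$, every unit eigenvector $\psi$ of $M$ whose eigenvalue is a bulk point satisfies $|v^T\psi|\prec n^{-1/2}$.

The next consequence contains [GMT, Theorem 3.1], whose hypotheses imply that $\xi$ converges in law [GMT, Lemma 4.4].

**Corollary 3.** Let $X$ be the $p\times n$ corner of an infinite i.i.d. array with mean $0$ and variance $1$, and let $K$ be arbitrary. If $c\to c_\infty\in(0,\infty)$ and $\xi\Rightarrow\nu$, then $\mu_M\Rightarrow\mu_{c_\infty,\nu}$ almost surely.

For the largest eigenvalue, suppose again that $c\to c_\infty$ and $\xi\Rightarrow\nu$. Put $\ell=\max\operatorname{supp}\nu$. For $0<\gamma<1/\ell$ let

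$$e(\gamma)=\frac{c_\infty}\gamma+\int\frac{t\,d\nu(t)}{1-\gamma t},\qquad \rho(\gamma)=\lim_n\lambda_{\max}(A(-\gamma)).$$

The right edge of $\mu_{c_\infty,\nu}$ is $E_+=\inf_\gamma e(\gamma)$ [SC].

**Theorem 4 (largest eigenvalue).** In this setting assume (A), that $\limsup\max(\|\xi\|_\infty,\|\mathcal L\|)\le\ell$, and that the limit $\rho$ exists. Then for every $\delta>0$, w.h.p. $|\lambda_{\max}(M)-\lambda_*|\le\delta$, where

$$\lambda_*=\inf_{0<\gamma<1/\ell}\max\{e(\gamma),\rho(\gamma)\}.$$

The norm hypothesis holds whenever $\sup K\to\ell$. It makes $A$ uniformly Lipschitz on compact subsets of $\{|\theta|<1/\ell\}$. Hence $\rho$ always exists along subsequences and is continuous.

**Corollary 5 (an outlier without a signal).** Let the entries of $X$ be i.i.d. copies of a standardized variable $\chi$ with all moments finite and $\mathbb E\chi^4>1$. Put $v_0=2\mathbb E\chi^4+2$, fix $t_0\in\mathbb R$, let $c\to c_\infty\in(0,\infty)$, and take

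$$K(x,y)=\mathbf 1\{\|x-y\|^2\le2p+t_0\sqrt{pv_0}\}.$$

Then $\|\mathbb EM-\alpha I\|\to0$, and the following hold almost surely.

(a) If $\chi$ is symmetric, then $\lambda_{\max}(M)\to E_+$.

(b) If $\mathbb E\chi^3\neq0$, $t_0\le-3\sqrt{v_0}/(2|\mathbb E\chi^3|)$, and $c_\infty$ is small enough, then $\liminf\lambda_{\max}(M)>E_+$.

**Method.** Removing one sample changes $M$ by a matrix of large rank. However, this change is a rank-two matrix plus a matrix of norm $O_\prec(1/n)$, whatever the kernel. We combine this fact with an interpolation from $A(\theta)$ to $M$ that reveals the samples one at a time and makes the resolvent almost a martingale. The interpolation is a discrete, operator-valued relative of the method of characteristics [SW, MM]. Section 6 uses a recursive moment estimate in the spirit of [LS]. Section 8 uses the barrier method of [BSS], with regularizing shifts as in [CT].

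## 2. Preliminaries

Constants may depend on $\tau$ and the $C_q$, and we may decrease $\tau$ freely. Put $\Psi=(n\eta)^{-1/2}$, so that $n^{-1/2}\le C\Psi$ and $\Psi\le n^{-\tau/2}$.

The variables whose expectations we take have polynomially bounded moments, so $\prec$ bounds pass to moments. In particular, by Burkholder's inequality, martingale differences $Y_k\prec a_k$ with deterministic $a_k\ge n^{-C}$ have partial sums $O_\prec((\sum a_k^2)^{1/2})$. Our functions of $z$ are w.h.p. $n^C$-Lipschitz, so a net makes the estimates simultaneous in $z$.

Condition (Q) gives $\|Bx\|\prec\|B\|_F$ for $B$ independent of $x$. By duality it also gives

$$\|\langle f\,(xx^T-I)\rangle\|_F\le C\|f\|_{L^2}. \tag{1}$$

For vector-valued $h$, put $[h]=\sup_{\|v\|=1}\|v^Th\|_{L^2}$. Then $[x]\le C$, and Cauchy–Schwarz gives

$$\|\langle fh\rangle\|\le\|f\|_{L^2}[h],\qquad \|\langle hh'^T\rangle\|\le[h][h'],\qquad \|\langle hh'^T\rangle\|_F\le[h]\,\|h'\|_{L^2}. \tag{2}$$

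Let $S=n^{-1}\sum x_ix_i^T$. W.h.p. all $\|x_i\|^2\le2p$, so the matrix Chernoff inequality [T] gives $\|S\|\prec1$. Hence, simultaneously for all coefficients $|a_i|\le1$,

$$\Big\|\frac1n\sum a_ix_i\Big\|\le\|S\|^{1/2}\prec1,\qquad \Big\|\frac1n\sum a_ix_ix_i^T\Big\|\le\|S\|\prec1. \tag{3}$$

### Stability

Write $a(s)=\langle\xi/(1+s\xi)\rangle$ and $\beta_s=s\xi/(1+s\xi)$. The equation for $m$ reads $z=a(\theta)-c/\theta$. For $r\in[0,1]$ set $z_r=z-ra(\theta)$.

**Lemma 6.** Let $z\in\mathbb C_+$ with $\tau\le|z|\le2/\tau$.

(a) We have $|\theta|\asymp1$, $|a(\theta)|\le C$, and $\operatorname{Im}z_r\ge\eta+r\operatorname{Im}\theta/C$.

(b) Suppose $r=0$ or $\operatorname{Im}m\ge\tau$, and fix $\delta>0$. If $\operatorname{Im}s\ge\delta$ and $\varepsilon:=|c+z_rs-(1-r)\langle\beta_s\rangle|\le1/C_\delta$, then $|s-\theta|\le C_\delta\varepsilon$.

(c) We have $|c-\langle\beta_\theta^2\rangle|\ge(\operatorname{Im}\theta)^2/C$ and $|\theta'|\le C(\operatorname{Im}\theta)^{-2}$. If $\operatorname{Im}m(z)\ge\tau$, then $\operatorname{Im}m\ge1/C$ on the vertical segment from $z$ up to height $1/\tau$.

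*Proof.* For $s\in\mathbb C_+$ and $t\in[0,1]$,

$$\operatorname{Im}\big(ta(s)-c/s\big)=\frac{\operatorname{Im}s}{|s|^2}\big(c-t\langle|\beta_s|^2\rangle\big). \tag{4}$$

(a) By (4), $\langle|\beta_\theta|^2\rangle\le c$. Since $c+z\theta=\langle\beta_\theta\rangle$, we get $|\theta|\le C$. If $|\theta|\le1/2$, then $c/|\theta|\le|z|+2$. So $|\theta|\asymp1$, and $a(\theta)=z+c/\theta$ is bounded. Also $-\operatorname{Im}a(\theta)=\operatorname{Im}\theta\,\langle\xi^2/|1+\theta\xi|^2\rangle\ge\alpha^2\operatorname{Im}\theta/C$.

(b) By (a), $|z_r|\ge1/C$: use $|z|\ge\tau$ for small $r$, and the imaginary part otherwise. Put $t=1-r$. Since $ta(s)-c/s$ is within $\varepsilon/|s|$ of $z_r\in\mathbb C_+$, (4) gives $t\langle|\beta_s|^2\rangle\le c+\varepsilon|s|/\delta$. Thus $|z_rs|\le c+\varepsilon+(c+\varepsilon|s|/\delta)^{1/2}$, and so $|s|\le C$.

From $z_r=ta(\theta)-c/\theta$ we get

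$$\varepsilon=|s-\theta|\,|c-t\langle\beta_s\beta_\theta\rangle|/|\theta|.$$

Now $2\operatorname{Re}\beta_s\beta_\theta=|\beta_s|^2+|\beta_\theta|^2-|\beta_s-\bar\beta_\theta|^2$, and $\operatorname{Im}(\beta_s-\bar\beta_\theta)\ge\xi\operatorname{Im}s/C$. Therefore

$$2\operatorname{Re}\big(c-t\langle\beta_s\beta_\theta\rangle\big)\ge rc+t\alpha^2(\operatorname{Im}s)^2/C-C\varepsilon/\delta,$$

which proves (b).

(c) The last computation with $s=\theta$ and $r=0$ gives the first bound. The second follows from $\theta'=\theta^2/(c-\langle\beta_\theta^2\rangle)$. Thus $(\operatorname{Im}\theta)^3$ is Lipschitz. If $\operatorname{Im}m(z)\ge\tau$, then $\operatorname{Im}m\ge\tau/2$ on a horizontal segment of fixed length centered at $z$. The Poisson formula gives the last claim. ∎

### Adding one sample

Write $O_x(\lambda)$ for a symmetric matrix $\beta xx^T+xy^T+yx^T+W$ with $|\beta|+\|y\|+\|W\|\prec\lambda$. If $g,g',R$ are independent of $x$, then

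$$|g^TO_x(\lambda)g'|\prec\lambda\|g\|\|g'\|,\qquad |\operatorname{tr}R^2O_x(\lambda)|\prec\lambda\|R\|_F^2. \tag{5}$$

**Lemma 7.** Let $n^{-1+\tau}\le\eta\le1/\tau$. Let $J$ be a complex symmetric matrix independent of the sample $x$. Put $R=J^{-1}$ and $\sigma=n^{-1}\operatorname{tr}R$. Let the scalar $d$, the vector $b$ and the symmetric matrix $W$ be random, with arbitrary dependence on $x$ and $J$. Suppose that

$$\|R\|\le1/\eta,\qquad \|R\|_F\prec n\Psi,\qquad |\sigma|+|d|+\|b\|+\|W\|+|1+d\sigma|^{-1}\prec1 .$$

Then w.h.p. $J+n^{-1}(dxx^T-xb^T-bx^T+W)$ has an inverse $R'$, and

$$R'=R-\frac1nR\big[\mathcal T_\sigma+W+O_x(\Psi)\big]R,\qquad \mathcal T_\sigma=\frac{dxx^T-xb^T-bx^T-\sigma bb^T}{1+d\sigma}. \tag{6}$$

Moreover, $\Delta=n^{-1}x^TRx-\sigma$ and $\Delta'=n^{-1}b^TRx$ are $O_\prec(\Psi)$, and

$$\frac1n(dx-b)^TR'x=\frac{d\sigma}{1+d\sigma}+\frac{d\Delta+(d\sigma-1)\Delta'}{(1+d\sigma)^2}+O_\prec(\Psi^2), \tag{7}$$

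$$\frac1nx^TR'x=\frac{\sigma}{1+d\sigma}+O_\prec(\Psi). \tag{8}$$

If the hypotheses hold only on some event, the conclusions hold on that event.

*Proof.* By (Q), $\Delta\prec\Psi$ and $\|Rx\|\prec n\Psi$. Hence $\Delta'\prec\Psi$, with no independence of $b$ needed. The rest of the proof is deterministic.

Since $\|RW\|/n\prec\Psi^2$, we have

$$\hat R:=(J+W/n)^{-1}=R-n^{-1}R\hat WR,\qquad \hat W=W(1+RW/n)^{-1},\qquad \|\hat W-W\|\prec\Psi^2 .$$

Let $U=(x,b)$, $V=\begin{pmatrix}d&-1\\-1&0\end{pmatrix}$ and $Q=n^{-1}U^T\hat RU$. Up to errors $O_\prec(\Psi^2)$, we have $Q_{11}=\sigma+\Delta$, $Q_{12}=\Delta'$ and $Q_{22}=0$. Thus

$$\det(1+VQ)=(1-Q_{12})^2+(d-Q_{22})Q_{11}=1+d\sigma+d\Delta-2\Delta'+O_\prec(\Psi^2).$$

This is nonzero w.h.p. Woodbury's formula gives $R'=\hat R-n^{-1}\hat RU(1+VQ)^{-1}VU^T\hat R$, where

$$(1+VQ)^{-1}V=\frac1{1+d\sigma}\begin{pmatrix}d&-1\\-1&-\sigma\end{pmatrix}+O_\prec(\Psi).$$

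Also $\hat RU=R(U-n^{-1}\hat WRU)$ and $\|n^{-1}\hat WRU\|\prec\Psi$. This proves (6), and (8) follows from (6).

Finally, $n^{-1}VU^TR'U=1-(1+VQ)^{-1}$. The $(1,1)$ entry is $1-(1-Q_{12})/\det(1+VQ)$, and expanding it gives (7). ∎

## 3. A weak local law, and Theorem 1(a)

For $0\le k\le n$, put $r=r_k=1-k/n$ and

$$H_k=\frac1{n^2}\sum_{i<j\le k}K_{ij}(x_i-x_j)(x_i-x_j)^T+\frac rn\sum_{i\le k}\xi_ix_ix_i^T .$$

Then $H_n=M$ and $0\le H_k\le S$. Let $s=s_k(z)=n^{-1}\operatorname{tr}(H_k-z_r)^{-1}$.

**Proposition 8.** We have $|s_k(z)-\theta(z)|\prec\Psi$, uniformly in $k$ and $z\in\mathbf B_\tau$.

*Proof.* Fix $\delta>0$. Let $z\in\mathbf B_\tau$, or let $z\in\mathbf D_\tau$ if $k=n$. We first work on the event $\{\operatorname{Im}s\ge\delta,\ |s|\le\log^2n\}$.

For $i\le k$, let $H^{(i)}$ be $H_k$ with all terms involving $i$ deleted. It is independent of $\omega_i$, and

$$H_k=H^{(i)}+\frac1n\big(d_ix_ix_i^T-x_iu_i^T-u_ix_i^T+W_i\big). \tag{9}$$

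Here, with sums over $j\le k$, $j\ne i$,

$$d_i=\frac1n\sum_jK_{ij}+r\xi_i,\qquad u_i=\frac1n\sum_jK_{ij}x_j,\qquad W_i=\frac1n\sum_jK_{ij}x_jx_j^T .$$

Hoeffding's inequality gives $d_i=\xi_i+O_\prec(n^{-1/2})$, and (3) gives $\|u_i\|+\|W_i\|\prec1$.

Let $R$ and $\hat R$ be the resolvents at $z_r$ of $H^{(i)}$ and $H^{(i)}+W_i/n$. Let $s^{(i)}$ and $\hat s$ be their traces divided by $n$. The rank inequality gives $|s-\hat s|\le C\Psi^2$. Hence $\|\hat R\|_F^2\le n\operatorname{Im}\hat s/\eta\prec n^2\Psi^2$. Since $R=\hat R(1-W_i\hat R/n)^{-1}$, we get

$$\|R\|_F\prec n\Psi,\qquad |s-s^{(i)}|\le C\Psi^2+n^{-2}\|W_i\|\|R\|_F\|\hat R\|_F\prec\Psi^2. \tag{10}$$

For real $d$ we have $|1+d\sigma|\ge\operatorname{Im}\sigma/|\sigma|$. So Lemma 7 applies to (9).

Since $H_k=n^{-1}\sum_{i\le k}x_i(d_ix_i-u_i)^T$,

$$c+z_rs=\frac1{n^2}\sum_{i\le k}(d_ix_i-u_i)^T(H_k-z_r)^{-1}x_i . \tag{11}$$

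By (7), the right side is $n^{-1}\sum_{i\le k}\beta_s(\omega_i)+O_\prec(\Psi)$. By Hoeffding's inequality and a net over the possible values of $s$, this average equals $(1-r)\langle\beta_s\rangle+O_\prec(n^{-1/2})$. Lemma 6(b) now shows that for each $\varepsilon>0$, w.h.p., for all the $z$ under consideration,

$$\operatorname{Im}s\ge\delta\ \text{ and }\ |s|\le\log^2n\quad\Longrightarrow\quad|s-\theta|\le n^\varepsilon\Psi. \tag{12}$$

Let $z\in\mathbf B_\tau$. By Lemma 6(c), the vertical segment from $z$ up to height $1/\tau$ lies in some $\mathbf B_{\tau'}$. At its top $|s|\le1$. There we also have $\operatorname{Im}s\ge1/C$ w.h.p., because $H_k\ge0$ and $\operatorname{tr}H_k\le2p$. Choose $\delta<\min(1/C,c\tau'/2)$ and $\varepsilon<\tau/2$. On this segment the conclusion of (12) implies its hypothesis with strict inequalities. By continuity it holds on the whole segment. ∎

*Proof of Theorem 1(a).* Take $k=n$, so that $s=cm_M$. Let $C_0=2+\sup_{\mathbf D_\tau}|\theta|$. Since $|s'|\le\operatorname{Im}s/\eta$, we have $|s(z)|\le C\log n$ whenever $\operatorname{Im}s\le C_0$ on the segment above $z$. So (12) rules out a highest point with $\operatorname{Im}s=C_0$ on any vertical line. Thus $|s|\le C\log n$ throughout $\mathbf D_\tau$.

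If $\operatorname{Im}s\ge\delta$, apply (12). If $\operatorname{Im}\theta\ge\delta$, apply Proposition 8 with a smaller $\tau$. Otherwise both imaginary parts lie in $[0,\delta]$. ∎

## 4. The interpolation

Put $T=\xi-r\mathcal K=(1-r)\xi+r\mathcal L$, a self-adjoint operator. Call $\theta\in\mathbb C$ *admissible* if $|\theta|\asymp1$ and $\|(1+\theta T)^{-1}\|\le C$ for all $r\in[0,1]$. This holds for $\theta=\theta(z)$ with $z\in\mathbf B_\tau$. Under the hypotheses of Theorem 4, it also holds for $\theta=-\gamma$ with fixed $\gamma\in(0,1/\ell)$.

Fix an admissible $\theta$. For each $k$, with $r=r_k$, define vector-valued functions on $\Omega$ by

$$u=\frac1n\sum_{i\le k}K(\cdot,\omega_i)x_i,\qquad w=x+\theta u,\qquad F=(1+\theta T)^{-1}w,\qquad b=u+r\mathcal KF .$$

Define the complex symmetric matrix

$$N_k=H_k+\frac r\theta\big\langle xx^T-wF^T\big\rangle .$$

It depends only on $\omega_1,\dots,\omega_k$. Its endpoints are $N_0=A(\theta)$ and $N_n=M$.

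By (2) and (3), the quantities $[w]$, $[F]$, $\sup\|u\|$ and $\sup\|b\|$ are all $O_\prec(1)$. The equation defining $F$ can be rewritten as

$$F=\frac{x+\theta b}{1+\theta\xi}. \tag{13}$$

It follows that

$$\frac1\theta\langle xx^T-wF^T\rangle=\Big\langle\frac{x(\xi x-b)^T}{1+\theta\xi}-uF^T\Big\rangle .$$

So (1) and (2) give

$$N_k=H_k+ra(\theta)I+rB_k,\qquad \|B_k\|_F\prec1. \tag{14}$$

Let $\mathcal T_\sigma(\omega)$ be the matrix in (6) formed from $\xi(\omega)$, $x(\omega)$ and $b(\omega)$. A subscript $*$ denotes evaluation at $\omega_{k+1}$.

**Lemma 9.** Put $W_0=n^{-1}\sum_{i\le k}(K_{i,k+1}-\xi_i)x_ix_i^T$. Then

$$n(N_{k+1}-N_k)=\xi_*x_*x_*^T-x_*b_*^T-b_*x_*^T+W_0-\langle\mathcal T_\theta\rangle+O_{x_*}(n^{-1/2}).$$

*Proof.* By the definition of $H_k$ and Hoeffding's inequality,

$$n(H_{k+1}-H_k)=\xi_*x_*x_*^T-x_*u_*^T-u_*x_*^T+W_0+O_{x_*}(n^{-1/2}).$$

Use primes for step $k+1$. Then $r'=r-1/n$, $T'=T+\mathcal K/n$, and $w'=w+\theta K(\cdot,\omega_{k+1})x_*/n$. Expand $(1+\theta T')^{-1}$ to first order, with a remainder of norm $O(n^{-2})$. Using (2) and the symmetry of $T$, we obtain

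$$\frac n\theta\langle w'F'^T-wF^T\rangle=x_*(\mathcal KF)_*^T+(\mathcal KF)_*x_*^T-\langle(\mathcal KF)F^T\rangle+O_{x_*}(1/n).$$

Insert both expressions into $n(N_{k+1}-N_k)$. The terms linear in $x_*$ combine to $-x_*b_*^T-b_*x_*^T$. By (13), the terms not involving $\omega_{k+1}$ are

$$r\langle(\mathcal KF)F^T\rangle+\frac1\theta\langle wF^T-xx^T\rangle=\frac1\theta\Big\langle\frac{(x+\theta b)(x+\theta b)^T}{1+\theta\xi}-xx^T\Big\rangle=-\langle\mathcal T_\theta\rangle .\qquad∎$$

Set $\Xi_{k+1}=(\mathcal T_\theta)_*-\langle\mathcal T_\theta\rangle+W_0$. This matrix is $O_{x_*}(1)$, and it has mean zero given $\omega_1,\dots,\omega_k$.

Suppose that $R=(N_k-z)^{-1}$ and $\sigma=n^{-1}\operatorname{tr}R$ satisfy the hypotheses of Lemma 7 with $d=\xi_*$. Absorb the error in Lemma 9 into $d,b,W$ and apply (6). This gives

$$(N_{k+1}-z)^{-1}=R-\frac1nR\Big[\Xi_{k+1}+(\theta-\sigma)\frac{(\xi_*x_*-b_*)(\xi_*x_*-b_*)^T}{(1+\sigma\xi_*)(1+\theta\xi_*)}+O_{x_*}(\Psi)\Big]R, \tag{15}$$

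because the middle term equals $(\mathcal T_\sigma-\mathcal T_\theta)_*$.

## 5. Proof of Theorem 1(c)

Fix $z\in\mathbf B_\tau$ and $\theta=\theta(z)$.

**Step 1: $\Pi$ is bounded.** Let $g$ be a unit vector, and let $\nu_g$ be the spectral measure of $\mathcal L$ at the function $g^Tx$. Its mass is at most $C$, and $g^*Ag=\int t(1+\theta t)^{-1}d\nu_g$. By Cauchy–Schwarz, $|g^*Ag|^2\le-C\operatorname{Im}g^*Ag$. Hence $|g^*(A-z)g|\le\varepsilon$ forces $|z|\le\varepsilon+C\sqrt\varepsilon$. As $|z|\ge\tau$, we get $\|\Pi\|\le C$.

**Step 2: a Ward inequality.** For $g\in\mathbb C^p$, define the scalar functions

$$\mathsf x=g^Tx,\qquad \mathsf u=g^Tu,\qquad \mathsf f=g^TF,\qquad \mathsf y=(\mathsf x-\mathsf f)/\theta=T\mathsf f-\mathsf u .$$

Then

$$g^*(N_k-H_k)g=r\langle\bar{\mathsf x}\mathsf y-\bar{\mathsf u}\mathsf f\rangle=r\big\langle\bar\theta|\mathsf y|^2+2\operatorname{Re}(\bar{\mathsf f}\mathsf y)-\bar{\mathsf f}\,T\mathsf f\big\rangle .$$

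Therefore

$$-\operatorname{Im}g^*(N_k-z)g=\eta\|g\|^2+r\operatorname{Im}\theta\,\|\mathsf y\|_{L^2}^2. \tag{16}$$

In particular, $G_k=(N_k-z)^{-1}$ exists and $\|G_k\|\le1/\eta$.

We next bound $\|g\|$ in terms of $\mathsf y$. Let $h=\mathcal Kx$, so that $\sup\|h\|\le C$ by (2), and write $h_i=h(\omega_i)$. Define the deterministic real matrices

$$B'=\langle\xi(xx^T-I)\rangle,\qquad B=(B'^2+\langle hh^T\rangle)^{1/2}.$$

Then $\|B\|_F\le C$ by (1). Since $T\mathsf x-\mathsf u=(1+\theta T)\mathsf y$,

$$\langle\bar{\mathsf x}(1+\theta T)\mathsf y\rangle=\alpha\|g\|^2+g^*B'g-r\langle\bar{\mathsf x}\,g^Th\rangle-\frac1n\sum_{i\le k}\overline{g^Th_i}\;g^Tx_i .$$

Hoeffding's inequality in Hilbert space gives $\|n^{-1}\sum_{i\le n}h_ih_i^T-\langle hh^T\rangle\|_F\prec n^{-1/2}$. By Cauchy–Schwarz and (3), simultaneously for all $g$,

$$\alpha\|g\|^2\prec\|g\|\big(\|\mathsf y\|_{L^2}+\|Bg\|+n^{-1/4}\|g\|\big).$$

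Hence $\|g\|\prec\|\mathsf y\|_{L^2}+\|Bg\|$.

It suffices to prove the theorem for real test vectors. Let $\mathcal V$ consist of the two test vectors and a real orthonormal eigenbasis of $B$. Put $\Gamma_k=\max_{v,v'\in\mathcal V}|v^TG_kv'|$. For $g=G_kv$ with $v\in\mathcal V$, we have $\|Bg\|\le C\Gamma_k$, and the left side of (16) is at most $\Gamma_k$. Thus

$$\|G_kv\|^2\prec\frac{(1+\Gamma_k)^2}{\eta+r_k}. \tag{17}$$

**Step 3: the trace of $G_k$.** Let $\tilde G=(H_k-z_r)^{-1}$. By (14), $G_k=\tilde G-r\tilde GB_kG_k$. Lemma 6(a) gives $r\|\tilde G\|\le C$, so $\|r\tilde GB_k\|_F\prec1$. Proposition 8 then yields

$$\|G_k\|_F\prec\|\tilde G\|_F+1/\eta\prec n\Psi,\qquad |n^{-1}\operatorname{tr}G_k-\theta|\prec\Psi+n^{-1}\|G_k\|_F\prec\Psi .$$

**Step 4: summation.** By Step 3, (15) applies, and its middle term is $O_{x_*}(\Psi)$. Stop at the first $k$ with $\Gamma_k>\|\Pi\|+1$. Before this time, (5) and (17) give, for $v,v'\in\mathcal V$,

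$$v^T(G_{k+1}-G_k)v'=-\frac1n(G_kv)^T\,\Xi_{k+1}\,G_kv'+O_\prec\Big(\frac{\Psi}{n(\eta+r_k)}\Big).$$

The first term is a martingale difference of size $O_\prec(1/(n(\eta+r_k)))$. We have

$$\sum_{k<n}\frac1{n(\eta+r_k)}\le C\log n,\qquad \sum_{k<n}\frac1{n^2(\eta+r_k)^2}\le\Psi^2 .$$

Since $G_0=\Pi$, it follows that $|v^T(G_k-\Pi)v'|\prec\Psi$ up to and including the stopping time. So w.h.p. the process never stops, and the bound holds for $G_n=G$. ∎

## 6. Proof of Theorem 1(b)

Take $k=n$ and $z\in\mathbf B_\tau$. Put $\Lambda=s-\theta$ and $\Phi=\Psi^2+n^{-1/2}$. We must show that $\Lambda\prec\Phi$.

Let $G^{(i)}$ and $G^{(ij)}$ be the resolvents of $M$ with the terms involving the indicated samples deleted. By Proposition 8 and the argument for (10), their traces divided by $n$ equal $s+O_\prec(\Psi^2)$. Lemma 7 applies to both updates $G^{(ij)}\to G^{(i)}\to G$.

For a real deterministic unit vector $v$, (5) and (6) give

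$$|v^T(G-G^{(i)})v|\prec n^{-1}\|G^{(i)}v\|^2=\Psi^2\operatorname{Im}v^TG^{(i)}v .$$

The analogous bound holds for the other update. By Theorem 1(c) and polarization, for deterministic unit vectors,

$$|v^TG^{(i)}v'|+|v^TG^{(ij)}v'|\prec1. \tag{18}$$

Let $f_1=\xi/(1+\theta\xi)^2$ and $f_2=(\theta\xi-1)/(1+\theta\xi)^2$. Define

$$Z_i=\frac{f_1(\omega_i)}n\big(x_i^TG^{(i)}x_i-\operatorname{tr}G^{(i)}\big)+\frac{f_2(\omega_i)}n\,u_i^TG^{(i)}x_i=O_\prec(\Psi).$$

Insert (7) into (11) and expand around $\theta$, using $\Lambda\prec\Psi$. This gives

$$(z-\langle f_1\rangle)\Lambda=\frac1n\sum_iZ_i+O_\prec(\Phi). \tag{19}$$

The coefficient $z-\langle f_1\rangle=-(c-\langle\beta_\theta^2\rangle)/\theta$ is bounded away from zero by Lemma 6(c).

**Claim 1.** $\mathbb E_iZ_i\prec\Phi$, where $\mathbb E_i$ integrates over $\omega_i$.

Put $B''=\langle f_1(xx^T-I)\rangle$ and $y_j=(\mathcal K(f_2x))(\omega_j)$, so that $\|y_j\|\le C$. Then

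$$\mathbb E_iZ_i=\frac1n\operatorname{tr}B''G^{(i)}+\frac1{n^2}\sum_{j\ne i}x_j^TG^{(i)}y_j .$$

By (1), $B''$ has trace norm at most $C\sqrt n$. So (18) bounds the first term by $O_\prec(n^{-1/2})$.

For the second term, put $R=G^{(ij)}$, which is independent of $(x_j,y_j)$. By (18) and (Q),

$$\tfrac1n|x_j^TRy_j|\prec n^{-1/2},\qquad \tfrac1n|x_j^TRx_j|\prec1,\qquad \tfrac1n\|Rx_j\|\prec\Psi,\qquad \tfrac1n\|Ry_j\|\le C\Psi^2 .$$

Since $G^{(i)}=R-n^{-1}R\,O_{x_j}(1)R$, these bounds give $n^{-1}|x_j^TG^{(i)}y_j|\prec\Phi$. The claim follows.

**Claim 2.** $|s-s^{(i)}|\prec\Psi^3+1/n$.

Now put $R=G^{(i)}$. We have $n^{-1}x_i^TRx_i=\theta+O_\prec(\Psi)$. For $j\ne i$, (8) gives $n^{-1}x_j^TRx_j=\theta/(1+\theta\xi_j)+O_\prec(\Psi)$. These estimates hold on the disc of radius $\eta/2$ about $z$, which lies in some $\mathbf B_{\tau'}$ by Harnack's inequality. Cauchy's estimate and $|\theta'|\le C$ therefore give

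$$n^{-2}|x_j^TR^2x_j|\prec n^{-1}(1+\Psi/\eta)=n^{-1}+\Psi^3\qquad\text{for all }j .$$

Apply (6) to (9):

$$s-s^{(i)}=-n^{-2}\operatorname{tr}R^2[\mathcal T_\sigma+W_i+O_{x_i}(\Psi)].$$

The preceding bound controls the multiples of $x_ix_i^T$ and the term $W_i=n^{-1}\sum_jK_{ij}x_jx_j^T$. The remaining terms are dominated by

$$n^{-2}\big(\|R\|\|Rx_i\|+\|R\|^2+\Psi\|R\|_F^2\big)\prec\Psi^3 .$$

This proves the claim.

**Conclusion.** Fix an integer $q\ge1$. Let $\varphi(\lambda)=\lambda^{q-1}\bar\lambda^q$ and $\Lambda_i=s^{(i)}-\theta$. Since $\Lambda_i$ does not depend on $\omega_i$,

$$\mathbb E[Z_i\varphi(\Lambda)]=\mathbb E[(\mathbb E_iZ_i)\varphi(\Lambda_i)]+\mathbb E[Z_i(\varphi(\Lambda)-\varphi(\Lambda_i))].$$

Multiply (19) by $\varphi(\Lambda)$ and take expectations. The two claims and $\Psi(\Psi^3+1/n)\le\Phi^2$ give, for every $\varepsilon>0$ and large $n$,

$$\mathbb E|\Lambda|^{2q}\le n^\varepsilon\,\Phi\,\mathbb E(|\Lambda|+\Phi)^{2q-1}.$$

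By Hölder's inequality, $(\mathbb E|\Lambda|^{2q})^{1/2q}\le C_qn^\varepsilon\Phi$. Markov's inequality finishes the proof. ∎

## 7. Corollaries 2 and 3, and sharpness

*Proof of Corollary 2.* Let $I=[E_1,E_2]$ and $\eta=n^{-1+\varepsilon}$. At a point $t$, the Poisson smoothing of $\mathbf 1_I$ at height $\eta$ differs from $\mathbf 1_I$ by at most $C\sum_j\eta/|t-E_j-i\eta|$. By Theorem 1(a), $\operatorname{Im}m_M$ is bounded w.h.p. So both $\mu_M$ and $\mu$ give mass at most $Cy$ to $[E_j-y,E_j+y]$ for $y\ge\eta$. Hence, w.h.p.,

$$\mu_M(I)-\mu(I)=\frac1\pi\operatorname{Im}\int_{E_1+i\eta}^{E_2+i\eta}(m_M-m)\,dz+O(\eta\log n).$$

Part (a) follows from Theorem 1(a), with $\varepsilon=\tau/2$.

For (b) we may assume $|I|\ge\eta$. Deform the path to the other three sides of the rectangle with top at height $|I|$. These sides lie in some $\mathbf B_{\tau'}$, by Lemma 6(c) and Harnack's inequality. Integrate Theorem 1(b) and take $\varepsilon$ arbitrarily small.

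For (c), let $\lambda$ be the eigenvalue. Then $|v^T\psi|^2\le\eta\operatorname{Im}v^TG(\lambda+i\eta)v$ for real $v$, and Theorem 1(c) applies. ∎

*Proof of Corollary 3.* Replace each entry $\chi$ by a truncated, centered and standardized version $\tilde\chi$, but keep the $\omega_i$ and $K$ unchanged. The new vectors satisfy (Q). Let $\tilde M=n^{-2}\tilde XL\tilde X^T$.

If $\nu\ne\delta_0$, then (A) holds for large $n$. Theorem 1(b) at fixed $z$ and Borel–Cantelli give $\mu_{\tilde M}\Rightarrow\mu_{c_\infty,\nu}$ almost surely. If $\nu=\delta_0$, the same conclusion follows from $p^{-1}\operatorname{tr}\tilde M\le Cn^{-2}\sum_{i\ne j}K_{ij}\to0$.

Since $0\le L\le nI$, the Hoffman–Wielandt inequality for singular values gives

$$\frac1p\sum_j\big(\lambda_j(M)^{1/2}-\lambda_j(\tilde M)^{1/2}\big)^2\le\frac1{np}\|X-\tilde X\|_F^2 .$$

By the strong law, the upper limit of the right side is at most $C\,\mathbb E(\chi-\tilde\chi)^2$, with $C$ independent of the truncation. This can be made arbitrarily small. ∎

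**Sharpness of $n^{-1/2}$.** Take Gaussian data and a kernel with $\operatorname{Var}\xi$ bounded below, such as the one in Corollary 5. Then $p^{-1}\operatorname{tr}M$ is $(1-1/n)$ times a U-statistic whose kernel is within $O(n^{-1/2})$ of $K$ in $L^2$. By Hoeffding's formula, its variance is $(4\operatorname{Var}\xi+o(1))/n$.

Suppose Theorem 1(b) held for all $\tau$ with $n^{-1/2-\varepsilon}$ in place of $n^{-1/2}$, where $0<\varepsilon<1/2$. W.h.p. $z^2(m_M-m)$ is bounded and analytic outside a fixed disc, and its value at infinity is $\alpha-p^{-1}\operatorname{tr}M$. The improved bound would hold on all but an arbitrarily small fraction of the boundary circle. Subharmonicity of the log-modulus would give $|p^{-1}\operatorname{tr}M-\alpha|\prec n^{-1/2-\varepsilon}$, contradicting the variance.

## 8. Proof of Theorem 4

**Upper bound.** Fix $\gamma\in(0,1/\ell)$ and $E_0>\max\{e(\gamma),\rho(\gamma)\}$. Use the interpolation with $\theta=-\gamma$, so that each $N_k$ is real symmetric. Put $\kappa=n^{1/10}$.

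Define $E_{k+1}$ as the least $E\ge E_k$ such that

$$E>\lambda_{\max}(N_{k+1})\qquad\text{and}\qquad n^{-1}\operatorname{tr}(E-N_{k+1})^{-2}\le\kappa .$$

For large $n$ we have $E_0-N_0\ge1/C$, so $E_0$ and $N_0$ satisfy these two conditions too. Put $\phi_k=n^{-1}\operatorname{tr}(E_k-N_k)^{-1}$. By (14), $\phi_0=c/(E_0-a(-\gamma))+o(1)$. Since $E_0>e(\gamma)$, we get $\lim\phi_0<\gamma$.

Stop at the first $k$ with $\phi_k>\gamma$. Before this time, $R=(N_k-E_k)^{-1}$ satisfies $\|R\|_F^2\le n\kappa$ and $\sigma=-\phi_k\in[\theta,0]$. So Lemma 7 and (15) apply with $\eta=(n\kappa)^{-1/2}$, that is, with $\Psi=(\kappa/n)^{1/4}$.

The invertibility in Lemma 7 holds simultaneously for all $(td,tb,tW)$ with $t\in[0,1]$, because $1+td\sigma\ge1/C$. Hence w.h.p. no eigenvalue crosses $E_k$ along the segment from $N_k$ to $N_{k+1}$. That is, $E_k>\lambda_{\max}(N_{k+1})$.

The middle term in (15) is negative semidefinite, as $\theta\le\sigma$. Taking traces and using (5), we get

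$$n^{-1}\operatorname{tr}(E_k-N_{k+1})^{-1}\le\phi_k+n^{-2}\operatorname{tr}R^2\Xi_{k+1}+O_\prec(\Psi\kappa/n).$$

The second term on the right is a martingale difference of size $O_\prec(\kappa/n)$. On $(E_k,E_{k+1})$, the function $E\mapsto n^{-1}\operatorname{tr}(E-N_{k+1})^{-1}$ has derivative at most $-\kappa$. So the left side is at least $\phi_{k+1}+\kappa(E_{k+1}-E_k)$. Summing up to and including the stopping time gives

$$\phi_k+\kappa(E_k-E_0)\le\phi_0+O_\prec(\kappa n^{-1/2}+\kappa\Psi)=\phi_0+O_\prec(n^{-1/8}).$$

So w.h.p. the process never stops, and $\lambda_{\max}(M)<E_n\le E_0+\gamma/\kappa$.

**Lower bound.** By Corollary 2(a), w.h.p. $\lambda_{\max}(M)\ge E_+-\delta$. So assume $\lambda_*>E_+$.

Let $\theta_\infty$ be $c_\infty$ times the Stieltjes transform of $\mu_{c_\infty,\nu}$. By [SC], for $E>E_+$ the number $\gamma(E)=-\theta_\infty(E)$ lies in $(0,1/\ell)$ and satisfies $e(\gamma(E))=E$. For $E\in(E_+,\lambda_*)$, the definition of $\lambda_*$ forces $\rho(\gamma(E))>E$. As $E\to\infty$, $\rho(\gamma(E))$ stays bounded. So some $E>E_+$ satisfies $\rho(\gamma(E))=E=e(\gamma(E))$, and necessarily $E\ge\lambda_*$.

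Let $v$ be a top unit eigenvector of $A(-\gamma(E))$. Let $z=E+i\eta$ with $\eta$ small and fixed. Then $\theta(z)\to\theta_\infty(z)=-\gamma(E)+O(\eta)$. Since $A$ is uniformly Lipschitz near $-\gamma(E)$,

$$\|(A(\theta(z))-z)v\|\le C\eta$$

for large $n$, with $C$ independent of $\eta$. Thus $\|\Pi(z)\|\ge1/(C\eta)$.

The fixed point $z$ lies in some $\mathbf B_{\tau'}$. Theorem 1(c), applied to the top singular vectors of $\Pi(z)$, gives $\|G(z)\|\ge1/(2C\eta)$ w.h.p. So $M$ has an eigenvalue within $2C\eta$ of $E$. Since $\eta$ is arbitrary, the proof is complete. ∎

## 9. Proof of Corollary 5

Let $U=p^{-1/2}\mathbf 1^Tx$. For $j=2,3$, consider the variables

$$\frac{\|x_1-x_j\|^2-2p}{\sqrt{pv_0}}\qquad\text{and}\qquad U(\omega_1)-U(\omega_j).$$

They have bounded moments. By the central limit theorem they converge jointly to centered Gaussian variables $Y_j$ and $D_j$. Direct computation gives

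$$\operatorname{Var}Y_j=1,\qquad \operatorname{Var}D_j=2,\qquad \operatorname{Cov}(D_j,Y_j)=0,\qquad \operatorname{Cov}(D_2,D_3)=1,$$

$$\operatorname{Cov}(Y_2,Y_3)=\varrho:=\frac{\mathbb E\chi^4-1}{v_0}\in(0,\tfrac12),\qquad \operatorname{Cov}(D_2,Y_3)=\operatorname{Cov}(D_3,Y_2)=\beta:=\frac{\mathbb E\chi^3}{\sqrt{v_0}}.$$

By the conditional central limit theorem [GMT, Lemma 4.4], $\nu$ is the law of $\mathbb P(\sqrt\varrho\,Z+\sqrt{1-\varrho}\,Z'\le t_0\mid Z)$, where $Z,Z'$ are independent standard Gaussians. Thus $\ell=1$, and Theorem 4 applies along every subsequence on which $\rho$ exists. The first two moments of $\nu$ are

$$\alpha_\infty=\mathbb P(Y_2\le t_0),\qquad q=\mathbb P(Y_2\le t_0,\ Y_3\le t_0).$$

Since $D_2$ and $Y_2$ are independent,

$$\langle U\mathcal LU\rangle\to\tfrac12\mathbb E[D_2^2;\ Y_2\le t_0]=\alpha_\infty .$$

By exchangeability of the coordinates, $\mathbb EM=(1-1/n)A(0)$ is scalar on $\mathbf 1^\perp$ and has $\mathbf 1$ as an eigenvector. The eigenvalue at $\mathbf 1$ and the normalized trace both tend to $\alpha_\infty$. Hence $\|\mathbb EM-\alpha I\|\to0$.

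(a) For symmetric $\chi$, the matrix $A(-\gamma)$ commutes with all signed permutations, so it is scalar. By (14) it equals $(a(-\gamma)+o(1))I$. Hence $\rho<e$ and $\lambda_*=E_+$.

(b) Let $\varphi$ be the density of $(Y_2,Y_3)$. Two Gaussian integrations by parts give

$$\langle(\mathcal LU)^2\rangle\to\mathbb E[D_2D_3;\ Y_2\le t_0,\ Y_3\le t_0]=q+\beta^2\varphi(t_0,t_0)=:q'.$$

The function $\log\varphi$ is concave, and both of its partial derivatives at $(t_0,t_0)$ equal $|t_0|/(1+\varrho)$. Therefore

$$q\le\varphi(t_0,t_0)\,(1+\varrho)^2/t_0^2<\beta^2\varphi(t_0,t_0),$$

by the hypothesis on $t_0$. Thus $q'>2q$.

The inequality $t/(1-\gamma t)\ge t+\gamma t^2$ gives

$$\rho(\gamma)\ge\alpha_\infty+\gamma q',\qquad e(\gamma)\ge\alpha_\infty+c_\infty/\gamma+\gamma q .$$

Hence, along every such subsequence,

$$\lambda_*\ge\alpha_\infty+k_0\sqrt{c_\infty},\qquad k_0=\inf_{t>0}\max\{1/t+tq,\ tq'\}.$$

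The first function in this maximum attains its minimum $2\sqrt q$ only at $t=q^{-1/2}$, where the second function is strictly larger. So $k_0>2\sqrt q$. On the other hand,

$$E_+\le e\big(\sqrt{c_\infty/q}\big)=\alpha_\infty+2\sqrt{qc_\infty}+O(c_\infty).$$

For small $c_\infty$, the gap $\lambda_*-E_+$ is therefore bounded below by a positive constant that does not depend on the subsequence. The resulting high-probability lower bound on $\lambda_{\max}(M)$ holds along the full sequence, and Borel–Cantelli finishes the proof. ∎
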